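\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
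\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Localization without irreducibility]{Localization for random block Jacobi operators without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded block Jacobi operator with i.i.d.\ coefficients and
invertible hopping has pure point spectrum outside the intersection of the
spectra of its periodic configurations. Exponential dynamical localization
holds near an energy exactly when zero is not a Lyapunov exponent there.
Neither irreducibility of the transfer matrices nor regularity of the law is
assumed. In particular, we settle the zero-energy case of the random
anisotropic XY chain.
\end{abstract}
\maketitle

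\section{Introduction}\label{sec:intro}
Klein, Lacroix and Speis \cite{KLS} proved Anderson localization on a strip
for singular random potentials. Macera and Sodin \cite{MS} extended it, in a
sharp dynamical form, to block Jacobi operators under a hypothesis that makes
the transfer matrices Zariski dense in the symplectic group. Here we prove
localization with no algebraic hypothesis, and we determine exactly the
energies near which it is exponential and dynamical.

Let $W\ge1$. Consider pairs $a=(A,V)$ of complex $W\times W$ matrices, with
$A$ invertible and $V$ Hermitian, and let $\nu$ be a probability measure whose
support $\cS$ is a compact set of such pairs. Given independent pairs
$a_n=(A_n,V_n)$ with law $\nu$, define $H$ on $\ell^2(\ZZ,\CC^W)$ by
\[
 (H\psi)(n)=A_n\psi(n+1)+V_n\psi(n)+A_{n-1}^*\psi(n-1).
\]
Write $H_\Lambda$ for its restriction to an interval $\Lambda\subset\ZZ$, and
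$H_+$ when $\Lambda=[1,\infty)$. The transfer matrices
\[
 T(a,z)=\begin{pmatrix}A^{-1}(z-V)&-A^{-1}\\ A^*&0\end{pmatrix},\qquad z\in\CC,
\]
have Lyapunov exponents $\lambda_1(z)\ge\dots\ge\lambda_{2W}(z)$. For real $E$
these are symmetric about zero, and we put $\gamma(E)=\lambda_W(E)\ge0$. The
eigenfunction correlator on a Borel set $I\subset\RR$ is
\[
 Q(x,y;I)=\sup\bigl\{\|f(H)(x,y)\|: f\text{ Borel},\ |f|\le\one_I\bigr\},
\]
where $f(H)(x,y)$ is a $W\times W$ block. We define $Q_\Lambda$ and $Q_+$
likewise. Finally, a finite word $w$ with letters in $\cS$, repeated
periodically, defines an operator $H_w$. Set
\[
 \cB=\bigcap_w\sigma(H_w).
\]

\begin{mainthm}\label{thm:A}
The exponent $\gamma$ vanishes on $\cB$, and its remaining zeros form a set
$\cC$ with no accumulation point in $\RR\setminus\cB$. Almost surely, the
following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item The spectrum of $H$ in $\RR\setminus\cB$ is pure point, and every
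eigenfunction $\psi$ with eigenvalue $E\notin\cB$ satisfies
$\limsup_{|y|\to\infty}|y|^{-1}\log\|\psi(y)\|\le-\gamma(E)<0$.
\item For every $x\in\ZZ$ and every nonempty compact set
$I\subset\RR\setminus(\cB\cup\cC)$,
\[
 \limsup_{|y|\to\infty}\frac1{|y|}\log Q(x,y;I)\le-\min_I\gamma .
\]
\end{enumerate}
\end{mainthm}

Thus $H$ has pure point spectrum whenever $\cB$ is countable, for instance
when two periodic configurations have disjoint spectra. Both exceptional sets
do occur. If a free chain splits off from $H$, its spectrum lies in $\cB$. If
$W=1$, $V_n=0$ and $|A_n|$ is not constant, then $0\in\cC$. We do not determine
the spectral type inside $\cB$. The next result shows, however, that
exponential dynamical localization fails at every point of $\cB\cup\cC$ and
nowhere else.

\begin{mainthm}\label{thm:B}
For a compact set $I\subset\RR$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
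\item $\gamma(E)>0$ for every $E\in I$.
\item There are an open set $U\supset I$ and constants $C,c>0$ such that
\[
 \EE\,Q(x,y;U)\le Ce^{-c|x-y|}\quad\text{for all }x,y.
\]
\end{enumerate}
Under \textup{(i)}, the bound in \textup{(ii)} also holds for $Q_+$.
\end{mainthm}

Our application is the anisotropic XY chain on $[1,\infty)$, with formal
Hamiltonian
\[
 \sum_{j\ge1}\bigl[(1+\alpha)\sigma_j^x\sigma_{j+1}^x
 +(1-\alpha)\sigma_j^y\sigma_{j+1}^y+h_j\sigma_j^z\bigr],
 \qquad \alpha>0,\ \alpha\ne1,
\]
and Heisenberg dynamics $\tau_t$. The fields $h_j$ are i.i.d., bounded and not
constant. The one-particle operator is the case $W=2$ with the coefficients
$A_n,V_n$ below, and we denote by $\chi$ the top Lyapunov exponent of the
matrices $K_n$:
\begin{equation}\label{eq:XY}
 A_n=-\begin{pmatrix}1&\alpha\\-\alpha&-1\end{pmatrix},\quad
 V_n=\begin{pmatrix}h_n&0\\0&-h_n\end{pmatrix},\quad
 K_n=\frac1{1+\alpha}\begin{pmatrix}h_n&\alpha-1\\1+\alpha&0\end{pmatrix}.
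\end{equation}

\begin{maincor}\label{cor:XY}
For the operator \eqref{eq:XY}, a bound $\EE\,Q(x,y;\RR)\le Ce^{-c|x-y|}$ holds
if and only if $\chi\ne0$. In that case the chain satisfies the zero-velocity
Lieb--Robinson bound
\[
 \EE\sup_{t\in\RR}\|[\tau_t(X),Y]\|\le C\|X\|\|Y\|e^{-c(k-j)}
\]
for all $j<k$, all observables $X$ at the site $j$, and all local observables
$Y$ supported in $[k,\infty)$.
\end{maincor}

For $W=1$, localization for singular potentials is due to Carmona, Klein and
Martinelli \cite{CKM}, and exponential decay of the averaged correlator to Ge
and Zhao \cite{GZ}. Damanik, Sims and Stolz \cite{DSS} treat scalar word models
away from finitely many energies. For $W>1$, the results for singular laws
known to us \cite{KLS,CS,MS} rest on contraction and strong irreducibility of
the transfer matrices, verified through their Zariski closure \cite{GM}. The
bound in Theorem~\ref{thm:A}(b) is the one proved in \cite{MS} under such a
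hypothesis. That paper also allows unbounded coefficients with a fractional
moment, which we do not consider. Kotani theory \cite{KS} needs no
irreducibility, but it does not exclude singular continuous spectrum.

Irreducibility often fails at a distinguished energy because of a symmetry.
Chapman and Stolz \cite{CS} proved dynamical localization for \eqref{eq:XY},
with subexponential decay, at all nonzero energies. They left open the energy
zero, where the transfer matrices are reducible. This energy is needed to
obtain Lieb--Robinson bounds by the method of Hamza, Sims and Stolz
\cite{HSS}, unless it lies in a spectral gap. It has been reached for regular
laws at large disorder by Elgart, Shamis and Sodin \cite{ESS}, and in chiral
strips with regular laws by Shapiro \cite{Sha}.

The idea that we use at reducible energies comes from Barrientos \cite{Bar}.
To prove pointwise H\"older continuity of a simple top exponent, he conjugates
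the perturbed cocycles by a linear map that magnifies a shrinking neighborhood
of the equator, and then studies the limit cocycle. We apply this conjugation
with the energy as the scale, and repeat it until the limit has no equator.
The argument for termination is that of Ribet's lemma on invariant lattices
\cite{Rib}. The outcome is a large deviation estimate that is uniform in the
energy. A uniform subexponential estimate near reducible $2\times2$ cocycles
was obtained by Duarte and Klein \cite{DK}. The passage to localization follows
the two-box alternative of \cite{vDK} in the single-scale spirit of
\cite{JZ,MS}, but avoids Dirichlet determinants, which edge modes can make
anomalously small. To locate the zeros of $\gamma$ we combine an inequality
inherited from complex energies with a variant of the simplicity argument of
Guivarc'h and Raugi \cite{GR}.

We collect the tools in Section~\ref{sec:prelim}. Section~\ref{sec:rescale}
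carries out the rescaling, Section~\ref{sec:resonance} excludes double
resonances, and Section~\ref{sec:zeros} describes the zeros of $\gamma$. The
three main statements are deduced in Section~\ref{sec:proofs}.

\section{Transfer matrices and preliminary estimates}\label{sec:prelim}
The letters $C,c,b$ stand for positive constants, which may change from one
occurrence to the next unless they have been fixed in a statement. Norms are
Euclidean, and $\rho$ denotes the spectral radius.

\subsection{Words and solutions}
A \emph{cocycle} is a continuous map $B:\cS\to\GL(d,\CC)$. We extend it to words
$g=(a_n,\dots,a_1)$ by $B(g)=B(a_n)\cdots B(a_1)$, so that $B(gh)=B(g)B(h)$. The
random word of length $n$ is denoted by $s_n$, and
$\lambda_1(B)=\lim\frac1n\EE\log\|B(s_n)\|$.

For a sequence $\psi$ put $\Psi_n=(\psi(n),A_{n-1}^*\psi(n-1))$. The equation
$(H\psi)(n)=z\psi(n)$ is equivalent to $\Psi_{n+1}=T(a_n,z)\Psi_n$.
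Eigenfunctions of $H_\Lambda$ are extended by zero, and they satisfy this
recursion for $n\in\Lambda$. We write
\[
 \Phi_{k,l}(z)=T(a_{l-1},z)\cdots T(a_k,z),\qquad
 \|\psi\|_J^2=\sum_{n\in J}\|\psi(n)\|^2 .
\]
The Hermitian form $q(p,p')=\im(p'^*p)$ on $\CC^W\oplus\CC^W$ has signature
$(W,W)$, and direct computation gives
\begin{equation}\label{eq:flux}
 q\bigl(T(a,z)(p,p')\bigr)=q(p,p')+\im z\,\|p\|^2 .
\end{equation}
In particular $q$ is preserved at real energies, whence
$\lambda_{W+1}(E)=-\gamma(E)$. By Floquet theory, $E\notin\sigma(H_w)$ if and
only if $T(w,E)$ has no eigenvalue of modulus one.

\subsection{The equator}
We use four known facts about an arbitrary cocycle $B$. The first three are in
\cite{FK,Hen}, and the last is in \cite[Sec.~4.5]{BQ}.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} If $B$ is block triangular, then $\lambda_1(B)$ is the largest
of the top exponents of its diagonal blocks.
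\end{enumerate}
It follows that there is a largest invariant subspace on which the top exponent
is smaller than $\lambda_1(B)$. This proper subspace, possibly zero, is the
\emph{equator} of $B$. It also follows that the quotient by the equator has top
exponent $\lambda_1(B)$ and zero equator.
\begin{enumerate}[label=\rm(F\arabic*),start=2]
\item\label{F2} If $v$ is not in the equator, then
$\frac1n\log\|B(s_n)v\|\to\lambda_1(B)$ almost surely.
\item\label{F3} $\lambda_1(B)$ is the maximum of the integral
$\iint\log(\|B(a)v\|/\|v\|)\,d\nu(a)\,dm([v])$ over the stationary probabilities
$m$ on the projective space.
\item\label{F4} Suppose that $B$ is \emph{strongly irreducible}, that is, it
preserves no finite union of proper nonzero complex subspaces. Then, for each
$v\ne0$, almost surely
\[
 \phi_B(v):=\inf_n\frac{\|B(s_n)v\|}{\|B(s_n)\|}>0 .
\]
\end{enumerate}

\begin{lemma}\label{lem:uniform}
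\textup{(a)} If the equator of $B$ is zero, then
$\frac1n\EE\log\|B(s_n)v\|\to\lambda_1(B)$ uniformly over unit vectors $v$.

\textup{(b)} If $B$ is strongly irreducible, then for each $\varepsilon>0$ there
is $c_\varepsilon>0$ such that $\PP(\phi_B(v)\ge c_\varepsilon)\ge1-\varepsilon$
for every unit vector $v$.
\end{lemma}

\begin{proof}
If (a) fails, the expression converges to some $\lambda'\ne\lambda_1(B)$ along
unit vectors $v_k$ and times $n_k\to\infty$. The laws of $[B(s_j)v_k]$, averaged
over $0\le j<n_k$, accumulate on a stationary probability whose integral in
\ref{F3} is $\lambda'$. By \ref{F2} and bounded convergence, this integral equals
$\lambda_1(B)$ for every stationary probability, a contradiction. Part (b)
follows from \ref{F4} and compactness of the unit sphere, because $\phi_B$ is
$1$-Lipschitz.
\end{proof}

\subsection{An inequality for exterior powers}
The following inequality replaces the usual estimates on Green functions.

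\begin{lemma}\label{lem:wedge}
For $X,Y\in\GL(2W,\CC)$ and every unit vector $v$,
\[
 \|\wedge^W(XY)\|\le
 \|\wedge^{W-1}X\|\,\|\wedge^WY\|\,\|Xv\|
 +\|\wedge^WX\|\,\|\wedge^{W+1}Y\|\,\|Y^{-1}v\| .
\]
\end{lemma}

\begin{proof}
Let $\iota$ be the adjoint of $v\wedge\cdot\,$. Both maps have norm at most one,
and $u=v\wedge\iota u+\iota(v\wedge u)$ for every $u\in\wedge^W\CC^{2W}$. Take
$u=(\wedge^WY)u_0$ with $\|u_0\|=1$. Then
\[
 (\wedge^WX)u=Xv\wedge(\wedge^{W-1}X)\iota u
 +(\wedge^WX)\,\iota\,(\wedge^{W+1}Y)(Y^{-1}v\wedge u_0),
\]
and it remains to take norms.
\end{proof}

\section{Rescaling along the equator and uniform deviations}\label{sec:rescale}
Let $\cO$ be the ring of holomorphic germs at $0\in\CC$, and let $\cK$ be its
field of fractions. A \emph{family} is a continuous map $a\mapsto B(a,\cdot)$
from $\cS$ into a finite-dimensional complex space of $d\times d$ matrices over
$\cO$, with $B(a,0)$ invertible for all $a$. Then $B$ and $B^{-1}$ are jointly
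continuous on $\cS$ times a small closed disc. The examples we need are
$\wedge^jT(a,z_0+z)$.

Suppose that $P\in\GL(d,\cK)$ and that $P^{-1}B(a,\cdot)P$ has entries in $\cO$
for every $a$. Then $P^{-1}BP$ is again a family, since conjugation is linear
and preserves determinants. Throughout this section,
$\lambda=\lambda_1(B(\cdot,0))$.

\subsection{The rescaling}

\begin{lemma}\label{lem:rescale}
For every family $B$ there are integers $m,p\ge1$ and a family $\tilde B$,
possibly of smaller dimension, such that $\tilde B(\cdot,0)$ has top exponent
$\lambda$ and zero equator, and
\begin{equation}\label{eq:cost}
 \|\tilde B(g,\zeta)\|\le C|\zeta|^{-p}\|B(g,\zeta^m)\|
\end{equation}
for all words $g$ and all $\zeta$ in a punctured neighborhood of $0$.
\end{lemma}

\begin{proof}
The field $\overline{\cK}$ of convergent Puiseux series is algebraically closed.
Choose a composition series of $\overline{\cK}{}^d$ under the matrices
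$B(a,\cdot)$. After a substitution $z=\zeta^m$, it is defined over the field
$\cK$ of germs in $\zeta$. Since $\cO$ is a discrete valuation ring, $\cO^d$ has
a basis adapted to this flag. In that basis the family is block triangular, and
by \ref{F1} one diagonal block has top exponent $\lambda$ at $\zeta=0$. The
products of this block have norm at most $C\|B(g,\zeta^m)\|$. We may therefore
replace $B$ by this block and assume that $B$ is irreducible over
$\overline{\cK}$. By Burnside's theorem the matrices $B(g,\cdot)$ span all
$d\times d$ matrices over $\cK$. Hence, for some $k$,
\begin{equation}\label{eq:burnside}
 \text{the $\cO$-span of the matrices $B(g,\cdot)$ contains }
 \zeta^k\,\mathrm{Mat}_d(\cO).
\end{equation}

We construct invariant free $\cO$-modules
$\cO^d=\cL_0\supset\cL_1\supset\cdots$ of rank $d$, such that the cocycle induced
on $\cL_j/\zeta\cL_j$ has top exponent $\lambda$. Let $F_j$ be the equator of this
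cocycle, and let $\cL_{j+1}$ be its preimage in $\cL_j$. Take a basis of $\cL_j$
whose first vectors project to a basis of $F_j$. Multiplying the other vectors
by $\zeta$ gives a basis of $\cL_{j+1}$, and changes the matrix of the family by
\[
 \begin{pmatrix}b_{11}&b_{12}\\ \zeta b_{21}&b_{22}\end{pmatrix}
 \longmapsto
 \begin{pmatrix}b_{11}&\zeta b_{12}\\ b_{21}&b_{22}\end{pmatrix},
\]
where all $b_{il}$ are holomorphic. The diagonal blocks are unchanged, so the
top exponent at $\zeta=0$ is still $\lambda$ by \ref{F1}.

The natural map $\cL_{j+1}/\zeta\cL_{j+1}\to\cL_j/\zeta\cL_j$ is equivariant and
has image $F_j$. On its kernel the cocycle acts by $b_{22}(0)$, which is the
quotient by $F_j$. Every nonzero invariant subspace of the kernel therefore has
top exponent $\lambda$. So $F_{j+1}$ meets the kernel trivially, and is mapped
injectively into $F_j$.

Suppose that no $F_j$ is zero. Then $F_j$ is mapped injectively into
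$\cL_0/\zeta\cL_0$, so $\cL_j$ contains a vector outside $\zeta\cL_0$. By
\eqref{eq:burnside}, $\cL_j\supset\zeta^k\cL_0$ for every $j$. But
$\cL_{j+1}\ne\cL_j$, because an equator is a proper subspace. This is impossible,
as $\cL_0/\zeta^k\cL_0$ has finite dimension.

Hence $F_j=0$ for some $j$. Let $P$ be the matrix of a basis of $\cL_j$, and put
$\tilde B=P^{-1}BP$. Since $\zeta^j\cL_0\subset\cL_j\subset\cL_0$, we have
$\|P\|\|P^{-1}\|\le C|\zeta|^{-j}$, which gives \eqref{eq:cost}.
\end{proof}

\subsection{Uniform deviations}

\begin{proposition}\label{prop:LDT}
For every family $B$ and every $\eta>0$ there are $r,b,C>0$ such that
\[
 \PP\bigl(\bigl|\log\|B(s_n,z)\|-n\lambda\bigr|>\eta n\bigr)\le Ce^{-bn}
 \quad\text{for all }n\ge1\text{ and }|z|\le r .
\]
\end{proposition}

\begin{proof}
Choose $k$ with $\EE\log\|B(s_k,0)\|\le k(\lambda+\eta/4)$. For small $r$, the
bounded variable $\log\sup_{|z|\le r}\|B(s_k,z)\|$ has mean at most
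$k(\lambda+\eta/2)$. Cutting $s_n$ into blocks of length $k$ and applying
Hoeffding's inequality, we get
\begin{equation}\label{eq:upper}
 \PP\Bigl(\sup_{|z|\le r}\|B(s_n,z)\|>e^{n(\lambda+\eta)}\Bigr)\le Ce^{-bn}.
\end{equation}

For the lower bound, assume first that $B(\cdot,0)$ has zero equator.
Lemma~\ref{lem:uniform}(a) and continuity give $k$ and $r$ such that
$\EE\log\|B(s_k,z)v\|\ge k(\lambda-\eta/2)$ for all unit $v$ and all $|z|\le r$.
The increments of $\log\|B(s_{jk},z)v\|$ in $j$ are bounded, and their
conditional means are at least $k(\lambda-\eta/2)$. Azuma's inequality yields
\begin{equation}\label{eq:lower}
 \PP\bigl(\|B(s_n,z)\|<e^{n(\lambda-\eta)}\bigr)\le Ce^{-bn}
 \quad\text{for }|z|\le r .
\end{equation}
For a general family, \eqref{eq:lower} holds at $z=0$, as one sees by applying it
to the constant family given by the quotient of $B(\cdot,0)$ by its equator.

Now take $\tilde B,m,p$ from Lemma~\ref{lem:rescale} and put $\eta'=\eta/(6p)$. We
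may assume that $n$ is large. Let $r_1$ be the radius in \eqref{eq:upper} for
$\eta'$. If $|z|\le e^{-3\eta'n}$, then outside an event of probability
$Ce^{-bn}$ we have $\|B(s_n,0)\|\ge e^{n(\lambda-\eta')}$ and, by the Schwarz
lemma,
\[
 \|B(s_n,z)-B(s_n,0)\|\le\frac{2|z|}{r_1}\,e^{n(\lambda+\eta')}
 \le\tfrac12e^{n(\lambda-\eta')}.
\]
This gives \eqref{eq:lower} for such $z$. If $e^{-3\eta'n}<|z|\le r$ with $r<1$
small, write $z=\zeta^m$. Then $|\zeta|^p\ge|z|^p\ge e^{-\eta n/2}$, so
\eqref{eq:cost} gives
\[
 \|B(s_n,z)\|\ge C^{-1}e^{-\eta n/2}\|\tilde B(s_n,\zeta)\| .
\]
Since $\tilde B(\cdot,0)$ has zero equator, we may apply \eqref{eq:lower} to
$\tilde B$ with $\eta/4$ in place of $\eta$. This finishes the proof.
\end{proof}

Applied to the families $\wedge^jT(a,z_0+z)$, the proposition gives the following
special case of the theorem of Avila, Eskin and Viana \cite{AEV}.

\begin{corollary}\label{cor:cont}
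Each $\lambda_j$ is continuous on $\CC$.
\end{corollary}

\section{Regular sites and double resonances}\label{sec:resonance}
In this section we fix $E_0\in\RR$ with $\gamma(E_0)>0$, and a rate
$0<\kappa<\gamma(E_0)$.

\subsection{Regular sites}
Call a site $m$ \emph{$(E,\ell)$-regular} if
\begin{equation}\label{eq:regular}
 \|v\|\le e^{-\kappa\ell}\max\bigl\{\|\Phi_{m,m+\ell}(E)v\|,\,
 \|\Phi_{m-\ell,m}(E)^{-1}v\|\bigr\}\quad\text{for all }v\in\CC^{2W}.
\end{equation}
This depends only on the coefficients in $[m-\ell,m+\ell)$. Any solution on that
window then satisfies $\|\Psi_m\|\le e^{-\kappa\ell}\max\|\Psi_{m\pm\ell}\|$. Call
$m$ \emph{stably $(E,\ell)$-regular} if it is $(E',\ell)$-regular for all real
$E'$ with $|E'-E|\le e^{-D\ell}$, where $D$ is the constant of the next lemma.

\begin{lemma}\label{lem:regular}
There are a compact interval $I$ centered at $E_0$, of positive length, and
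constants $b,D>0$ such that, for all large $\ell$, all $m\in\ZZ$ and all
$E\in I$,
\[
 \PP\bigl(m\text{ is stably $(E,\ell)$-regular}\bigr)\ge1-e^{-b\ell}.
\]
\end{lemma}

\begin{proof}
Let $L_j=\lambda_1(E_0)+\dots+\lambda_j(E_0)$, so that
$L_{W\pm1}=L_W-\gamma(E_0)$. Put $\eta=(\gamma(E_0)-\kappa)/5$, and choose $I$ by
applying Proposition~\ref{prop:LDT} to $\wedge^jT(a,E_0+z)$ for $j=W-1,W,W+1$. Let
$X=\Phi_{m,m+\ell}(E)$ and $Y=\Phi_{m-\ell,m}(E)$. Outside an event of probability
$Ce^{-b\ell}$,
\[
 \|\wedge^W(XY)\|\ge e^{2\ell(L_W-\eta)},\qquad
 \|\wedge^jX\|,\ \|\wedge^jY\|\le e^{\ell(L_j+\eta)}
\]
for these three values of $j$. For large $\ell$, Lemma~\ref{lem:wedge} then gives
\[
 \|v\|\le e^{-\ell(\gamma(E_0)-4\eta)}\bigl(\|Xv\|+\|Y^{-1}v\|\bigr)
 \le\tfrac12e^{-\kappa\ell}\max\{\|Xv\|,\|Y^{-1}v\|\}.
\]
Choose $D$ so that products of $\ell$ transfer matrices, and their inverses, are
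$e^{D\ell}$-Lipschitz functions of the energy within distance one of $I$. Passing
from $E$ to $E'$ changes the maximum by at most $\|v\|$, so it remains at least
$(2e^{\kappa\ell}-1)\|v\|\ge e^{\kappa\ell}\|v\|$. Decrease $b$ to absorb $C$.
\end{proof}

\subsection{Exclusion of double resonances}

\begin{proposition}\label{prop:double}
There are $c>0$ and $\theta\in(0,\frac12]$ with the following property. For every
$x\in\ZZ$ and all large $n$ there is an event $\Omega_{x,n}$ of probability at
least $1-e^{-cn}$ on which, for every finite interval $\Lambda\ni x$ and every
eigenfunction $\psi$ of $H_\Lambda$ with eigenvalue $E\in I$, one of the following
holds:
\begin{enumerate}[label=\rm(\alph*)]
\item $\|\psi(x)\|\le e^{-cn}\|\psi\|_{[x-n,x+n]}$;
\item every site $y$ with $2n\le|y-x|\le n^2$ is $(E,\ell)$-regular, where
$\ell=\lfloor\theta n\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
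Put $J=[x-n,x+n]$. Fix an integer $k$ with $kb\ge D+1$, and set
\[
 s=\Bigl\lfloor\frac{n-1}{2k}\Bigr\rfloor,\qquad
 \theta=\min\Bigl\{\frac12,\frac{\kappa}{8kD}\Bigr\}.
\]

The $k$ sites $x+(2j-1)s$, $1\le j\le k$, have disjoint windows of radius $s$. For
a given $E\in I$, the probability that none of them is stably $(E,s)$-regular is
at most $e^{-kbs}$. The same holds for the sites $x-(2j-1)s$. Cover $I$ by at most
$Ce^{Ds}$ intervals of radius $e^{-Ds}$ centered in $I$. We find that, outside an
event of probability $Ce^{-s}$,
\begin{equation}\label{eq:barriers}
 \text{for every $E\in I$, each list contains an $(E,s)$-regular site.}
\end{equation}

Let $\Sigma$ be the union of the spectra of $H_{\Lambda'}$ over all intervals
$\Lambda'\subset J$, and let $\Sigma'$ be its image under the nearest-point
projection onto $I$. This set has at most $W(2n+1)^3$ points and depends only on
the coefficients in $J$. The windows $[y-\ell,y+\ell)$ with $|y-x|\ge2n$ are
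disjoint from $J$. Condition on the coefficients in $J$ and use
Lemma~\ref{lem:regular}. Outside an event of probability $Cn^5e^{-b\ell}$,
\begin{equation}\label{eq:far}
 \text{every $y$ with $2n\le|y-x|\le n^2$ is stably $(E',\ell)$-regular for all
 $E'\in\Sigma'$.}
\end{equation}
Let $\Omega_{x,n}$ be the event where \eqref{eq:barriers} and \eqref{eq:far} hold.
Choose $c\le\kappa/(5k)$ so small that its probability is at least $1-e^{-cn}$ for
large $n$.

On this event, consider $\Lambda$, $\psi$ and $E$ as in the statement, and let
$m_-<x<m_+$ be regular sites given by \eqref{eq:barriers}. Define
$\Lambda'=[u,u']\subset J$ as follows. If $[x,x+n]\subset\Lambda$, put $u'=m_+-1$;
otherwise put $u'=\max\Lambda$. If $[x-n,x]\subset\Lambda$, put $u=m_-$; otherwise
put $u=\min\Lambda$. The vector $(H_{\Lambda'}-E)(\psi|_{\Lambda'})$ consists of
the two boundary terms $-A_{u'}\psi(u'+1)$ and $-A_{u-1}^*\psi(u-1)$. Such a term
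vanishes at an endpoint of $\Lambda$. Otherwise its norm is at most
$C\|\Psi_{m_\pm}\|\le Ce^{-\kappa s}\|\psi\|_J$, by regularity. Since
$x\in\Lambda'$ and $H_{\Lambda'}$ is self-adjoint,
\[
 \dist(E,\Sigma)\,\|\psi(x)\|\le Ce^{-\kappa s}\|\psi\|_J .
\]
Suppose that (a) fails. For large $n$ we have $cn\le\kappa s/2$, and hence
\[
 \dist(E,\Sigma')\le\dist(E,\Sigma)\le Ce^{-\kappa s/2}\le e^{-D\ell},
\]
where the last inequality uses $D\ell\le\kappa n/(8k)$. Now \eqref{eq:far}
gives~(b).
\end{proof}

\section{The zeros of the Lyapunov exponent}\label{sec:zeros}
The aim of this section is the first assertion of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:zeros}
The function $\gamma$ vanishes on $\cB$. Every $E_0\in\RR\setminus\cB$ has a
neighborhood containing only finitely many zeros of $\gamma$.
\end{proposition}

\subsection{The dominant subquotient}
Fix a real $E_0\notin\cB$ and a word $w$ such that $T(w,E_0)$ has no eigenvalue of
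modulus one. This matrix preserves $q$, so it has $W$ eigenvalues on each side of
the unit circle. Put $N=\wedge^WT$. For $z$ in a small disc $\DD$ centered at
$E_0$, the matrix $N(w,z)$ has a simple eigenvalue whose modulus exceeds that of
all the others. Its spectral projection $\pi(z)$ is holomorphic and has rank one.
For every word $g$, including the empty one, define
\[
 f_g(z)=\tr\bigl(\pi(z)N(g,z)\bigr).
\]

\begin{lemma}\label{lem:complex}
Let $z\in\DD$ with $\im z>0$, and let $g$ be a nonempty word. Then $f_g(z)\ne0$,
and $|f_{g^n}(z)|^{1/n}\to\rho(N(g,z))$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $q$ does not decrease along a solution. It increases strictly
over any two steps, because a nonzero solution cannot vanish at two consecutive
sites. Thus $T(g,z)$ has no eigenvalue of modulus one. Moreover, $q$ is positive
definite on its unstable space $U_g$, whose vectors tend to zero under backward
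iteration, and negative definite on its stable space $S_g$. Both spaces therefore
have dimension $W$.

It follows that $N(g,z)$ has a simple, strictly dominant eigenvalue $\mu_g$. The
corresponding projection $\pi_g$ has range $\wedge^WU_g$, and it does not
annihilate $\wedge^WU$ if $U$ is a $W$-dimensional subspace transverse to $S_g$.
Every $q$-positive subspace of dimension $W$ is transverse to both $S_g$ and
$S_w$. Taking $U=T(g,z)U_w$ gives $f_g(z)\ne0$. Taking $U=U_w$ and then $U=U_g$
gives $\tr(\pi(z)\pi_g)\ne0$. Since $\mu_g^{-n}f_{g^n}(z)\to\tr(\pi(z)\pi_g)$, the
second claim follows.
\end{proof}

\begin{lemma}\label{lem:dominant}
There is a holomorphic function $\Delta\not\equiv0$ on $\DD$ with the following
property. For every real $E\in\DD$ with $\Delta(E)\ne0$, the cocycle $N(\cdot,E)$
has a strongly irreducible subquotient $M$ such that
\begin{equation}\label{eq:radius}
 \rho(N(g,E))=\rho(M(g))\quad\text{for every word }g .
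\end{equation}
\end{lemma}

\begin{proof}
Let $\cA_z$ be the algebra spanned by the matrices $N(g,z)$. It contains $\pi(z)$,
which is a polynomial in $N(w,z)$. Let $\xi$ span the range of $\pi(z)$, and put
\[
 M_z=\cA_z\xi\big/\{v\in\cA_z\xi:\pi(z)\cA_zv=0\}.
\]
This module is irreducible, since any submodule containing a nonzero class
contains the class of $\xi$. The identity $\pi(z)N(gh,z)\xi=f_{gh}(z)\xi$ shows
that $\dim M_z$ is the rank of the infinite matrix $(f_{gh}(z))_{g,h}$. Let $r$ be
the maximum of this rank on $\DD$. Choose words $g_i,h_j$, $1\le i,j\le r$, such
that $F(z)=(f_{g_ih_j}(z))_{i,j}$ is invertible for some $z$. Wherever $F(z)$ is
invertible, the classes of $N(h_j,z)\xi$ form a basis of $M_z$, and in this basis
a word $g$ acts by the holomorphic matrix
\[
 M_z(g)=F(z)^{-1}\bigl(f_{g_igh_j}(z)\bigr)_{i,j}.
\]
Choose also letters $e_1,\dots,e_k\in\cS$ such that the polynomials
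$N(e_i,\cdot)$ span the same complex vector space as all the $N(a,\cdot)$, and set
\[
 \Delta=\det F\cdot f_{e_1}\cdots f_{e_k}.
\]
By Lemma~\ref{lem:complex}, $\Delta\not\equiv0$. Fix a real $E$ with
$\Delta(E)\ne0$, and put $M=M_E$.

For each $z$, the sequence $f_{g^n}(z)$ is a matrix coefficient of $M_z(g)^n$. So
Lemma~\ref{lem:complex} gives $\rho(N(g,z))\le\rho(M_z(g))$ for $z$ near $E$ with
$\im z>0$. The reverse inequality holds for any subquotient. Letting $z\to E$
proves \eqref{eq:radius}.

It remains to check strong irreducibility. Let $G\subset\GL(M)$ be the Zariski
closure of the matrices $M(g)$. It is a group, and its identity component $G^0$
has finite index. By Clifford's theorem, $M$ is the direct sum of its
$G^0$-isotypic components, and $G$ permutes them. The rank-one projection $\bar\pi$
induced by $\pi(E)$ on $M$ is a limit of multiples of powers of $M(w)$ that lie in
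$G^0$. Hence it belongs to the linear span of $G^0$. It is therefore nonzero on
exactly one component $M_1$, and this component is irreducible under $G^0$. If
$M_1\ne M$, some $M(e_i)$ moves $M_1$, for otherwise all the $M(a)$ would preserve
it. Then $\bar\pi M(e_i)\bar\pi=0$, that is, $f_{e_i}(E)=0$, contrary to
$\Delta(E)\ne0$. Thus $G^0$ acts irreducibly on $M$. Since $G^0$ preserves each
maximal member of any invariant finite union of subspaces, $M$ is strongly
irreducible.
\end{proof}

\subsection{A strict inequality between exponents}

\begin{lemma}\label{lem:strict}
Let $M$ and $M'$ be cocycles, with $M$ strongly irreducible, and put
$R(g)=\|M'(g)\|/\|M(g)\|^2$. If $R$ is bounded on the set of words and
$\inf R=0$, then $\lambda_1(M')<2\lambda_1(M)$.
\end{lemma}

\begin{proof}
We first show that $R(s_n)\to0$ almost surely. By Burnside's theorem, there are
finitely many words $h_j$ for which the $M(h_j)$ span all matrices. Consequently,
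there is $c_0>0$ such that
\[
 \max_j\|PM(h_j)P'\|\ge c_0\|P\|\|P'\|\quad\text{for all matrices }P,P'.
\]
Given $\delta>0$, choose a word $u$ with $R(u)\le\delta$. For every word $g$ there
is $j$ with $\|M(uh_jg)\|\ge c_0\|M(u)\|\|M(g)\|$. Let $u'$ be a word of the same
length as $uh_j$ and close enough to it, the required closeness being independent
of $g$. Then
\[
 \|M(u'g)\|\ge\tfrac12c_0\|M(u)\|\|M(g)\|,\qquad
 \|M'(u')\|\le2\|M'(u)\|\|M'(h_j)\| .
\]
Since $R(g)$ is bounded, $R(u'g)\le C\delta$, with $C$ independent of $\delta$ and
$g$. The letters of $uh_j$ lie in the support of $\nu$. So, whatever the past, the
process $R(s_n)$ enters $[0,C\delta]$ within a bounded number of steps with
probability bounded below. The first entrance time $\tau$ is thus finite almost
surely.

Write $s_{\tau+n}=s_n's_\tau$, and let $v$ be the direction of the image under
$M(s_\tau)$ of a most expanded vector. By the strong Markov property and
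Lemma~\ref{lem:uniform}(b) applied to $v$, with probability at least
$1-\varepsilon$,
\[
 \|M(s_{\tau+n})\|\ge c_\varepsilon\|M(s_n')\|\|M(s_\tau)\|\quad\text{for all }n.
\]
On this event
$R(s_{\tau+n})\le c_\varepsilon^{-2}R(s_n')R(s_\tau)\le Cc_\varepsilon^{-2}\delta$.
Letting $\delta\to0$ and then $\varepsilon\to0$ proves the claim.

Take a stationary probability for $M'$ that attains the maximum in \ref{F3}. By
Ces\`aro averaging, lift it to a stationary probability $m$ on the product of the
two projective spaces. For unit vectors $v,v'$, the claim and \ref{F4} give
\[
 \log\frac{\|M'(s_n)v'\|}{\|M(s_n)v\|^2}\le\log R(s_n)-2\log\phi_M(v)
 \longrightarrow-\infty\quad\text{almost surely}.
\]
The left-hand side is a Birkhoff sum of a bounded function, for a skew product
that preserves $\PP\times m$. Birkhoff sums can tend to $-\infty$ almost
everywhere only if the function has negative mean \cite[Lem.~II.2.3]{BL}. By
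\ref{F3}, that mean is at least $\lambda_1(M')-2\lambda_1(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
Suppose that $\gamma(E)>0$, and apply Lemma~\ref{lem:regular} at this energy.
Repeat a random word of length $2\ell$ periodically. Each window of length $2\ell$
in the resulting configuration has independent letters. For large $\ell$, all
sites are therefore $(E,\ell)$-regular with probability at least
$1-2\ell e^{-b\ell}>0$. For such a word, a bounded solution satisfies
$\sup\|\Psi_n\|\le e^{-\kappa\ell}\sup\|\Psi_n\|$ and so vanishes. Its transfer
matrix has no eigenvalue of modulus one, and $E\notin\cB$. This proves the first
assertion.

For the second, it suffices to show that $\gamma(E)>0$ when $E\in\DD$ is real and
$\Delta(E)\ne0$. Let $\hat N$ be the direct sum of the composition factors of
$N=N(\cdot,E)$. The algebra spanned by the matrices $\hat N(g)$ is semisimple, so
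its trace form is nondegenerate. Choose finitely many words $u_l$ whose images
span this algebra. By \eqref{eq:radius},
\[
 \|\hat N(g)\|\le C\max_l|\tr\hat N(gu_l)|
 \le C\max_l\rho(M(gu_l))\le C\|M(g)\| .
\]
Thus the ratio $R$ of Lemma~\ref{lem:strict} is bounded for $M'=\wedge^2\hat N$.
The dominant eigenvalue of $N(w)$ is simple, so
$\rho(M'(w))<\rho(N(w))^2=\rho(M(w))^2$, and $R(w^n)\to0$. The cocycles
$\wedge^2N$ and $\wedge^2\hat N$ have the same composition factors. Hence
\ref{F1} and Lemma~\ref{lem:strict} give
\[
 \lambda_1(\wedge^2N)=\lambda_1(M')<2\lambda_1(M)\le2\lambda_1(N).
\]
Finally,
$2\lambda_1(N)-\lambda_1(\wedge^2N)=\lambda_W(E)-\lambda_{W+1}(E)=2\gamma(E)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Let $U\subset\RR$ be open. For a finite interval $\Lambda$ and an orthonormal basis
of eigenfunctions $\psi_j$ of $H_\Lambda$, with eigenvalues $E_j$,
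\begin{equation}\label{eq:Qsum}
 Q_\Lambda(x,y;U)\le\sum_{E_j\in U}\|\psi_j(x)\|\|\psi_j(y)\|,
 \qquad \sum_j\|\psi_j\|_J^2\le W|J| .
\end{equation}
The supremum defining $Q(x,y;U)$ may be taken over continuous functions with
compact support in $U$. By strong convergence, $Q\le\liminf Q_\Lambda$ as $\Lambda$
increases to $\ZZ$, and similarly for $Q_+$. Note also that $Q\le1$, that $Q$ is
symmetric in $x$ and $y$, and that it is subadditive in the set of energies.

\subsection{Proof of Theorem~\ref{thm:A}}
The first assertion is Proposition~\ref{prop:zeros}. Take $E_0$, $\kappa$ and $I$ as
in Section~\ref{sec:resonance}, and let $U$ be the interior of $I$. We claim that,
almost surely,
\begin{equation}\label{eq:quenched}
 \limsup_{|y|\to\infty}\frac1{|y|}\log Q(x,y;U)\le-\kappa
 \quad\text{for every }x\in\ZZ .
\end{equation}
Fix $x$, and put
\[
 t=|y-x|,\quad n=\lceil t^{2/3}\rceil,\quad K=1+2\kappa/c,\quad
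 J=[x-(K+3)t,\,x+(K+3)t],
\]
with $c$ from Proposition~\ref{prop:double}. By the Borel--Cantelli lemma, for all
large $t$ the events $\Omega_{m,n}$ occur for every $m$ with $|m-x|\le Kt$. Let
$\psi$ be an eigenfunction of $H_\Lambda$, where $\Lambda\supset J$, with eigenvalue
$E\in U$.

Suppose first that alternative (a) of Proposition~\ref{prop:double} holds at all
these sites. Then $\|\psi(m)\|\le e^{-cn/2}\max_{|m'-m|\le n}\|\psi(m')\|$ at each
of them. Iterating $\lfloor Kt/n\rfloor$ times from $x$ gives
$\|\psi(x)\|\le e^{-\kappa t}\|\psi\|_J$.

Otherwise, alternative (b) holds at one such site $m$. Since $(K+2)t\le n^2$ for
large $t$, every site within $2t$ of $x$ and at distance at least $2n$ from $m$ is
$(E,\ell)$-regular. For $u\in\{x,y\}$ put $d_u=\min\{|u-m|,t\}$. Starting from $u$,
we can apply \eqref{eq:regular} at least $\lfloor(d_u-2n)_+/\ell\rfloor$ times, and
we obtain
\[
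 \|\psi(u)\|\le Ce^{-\kappa(d_u-3n)}\|\psi\|_J .
\]
Since $d_x+d_y\ge t$, in both cases
$\|\psi(x)\|\|\psi(y)\|\le Ce^{-\kappa(t-6n)}\|\psi\|_J^2$. By \eqref{eq:Qsum},
$Q(x,y;U)\le Ct\,e^{-\kappa(t-6n)}$, which proves \eqref{eq:quenched}.

For each rational $\kappa>0$, the set $\{\gamma>\kappa\}$ is covered by countably
many intervals $U$ of this kind. Almost surely \eqref{eq:quenched} holds for all of
them. Part (b) follows by taking finite subcovers, since $\gamma$ is continuous by
Corollary~\ref{cor:cont}.

By \eqref{eq:quenched}, $\sum_yQ(x,y;U)^2<\infty$ for every $x$. The RAGE theorem
\cite{AW} then shows that $H$ has no continuous spectrum in $U$. The countable set
$\cC$ carries no continuous spectral measure, so the spectrum in $\RR\setminus\cB$
is pure point.

Let $\Pi_E=\one_{\{E\}}(H)$. An eigenfunction that vanishes at $0$ and $1$ is zero.
So the range of $\Pi_E$ is spanned by the columns of $\Pi_E(\cdot,0)$ and
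$\Pi_E(\cdot,1)$, and has dimension at most $2W$. For a fixed $E$, the terms of
$\sum_x\EE\tr\Pi_E(x,x)\le2W$ are all equal, and hence zero. Thus, almost surely,
no point of $\cC$ is an eigenvalue. The decay in (a) now follows from (b) with
$I=\{E\}$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Assume (i). By compactness, it is enough to prove the bound when $U$ is the
interior of the interval $I$ in Section~\ref{sec:resonance}. Let $x<y$ be far
apart, and put $n=\lfloor(y-x)/2\rfloor$ and $J=[x-n,y+n]$. Let $\Lambda$ be a
finite interval containing $[x,y+n]$. On $\Omega_{x,n}$, each eigenfunction of
$H_\Lambda$ with eigenvalue in $U$ satisfies
\[
 \|\psi(x)\|\le e^{-cn}\|\psi\|_J\qquad\text{or}\qquad
 \|\psi(y)\|\le Ce^{-\kappa\ell}\|\psi\|_J .
\]
By \eqref{eq:Qsum}, $Q_\Lambda(x,y;U)\le Cn(e^{-cn}+e^{-\kappa\ell})$ on this event.
Its complement has probability at most $e^{-cn}$. Letting $\Lambda$ increase to
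$\ZZ$, or to $[1,\infty)$, proves (ii) for $Q$ and for $Q_+$.

Conversely, assume (ii). Let $E_0\in I$ and choose $r>0$ with
$(E_0-2r,E_0+2r)\subset U$. Almost surely, $Q(y,0;U)\le e^{-cy/2}$ for all large
$y>0$. Given such a $y$ and unit vectors $v,v'\in\CC^W$, let $\mu$ be the spectral
measure of $H$ associated with the pair $\delta_y\otimes v$, $\delta_0\otimes v'$.
Then $|\mu|(\RR)\le1$ and $|\mu|(U)\le e^{-cy/2}$. Split the Green function as
\[
 \bigl\langle v,(H-z)^{-1}(y,0)v'\bigr\rangle
 =\int_U\frac{d\mu(t)}{t-z}+\int_{\RR\setminus U}\frac{d\mu(t)}{t-z}
 =:G_1(z)+G_2(z).
\]
We have $|G_1(z)|\le e^{-cy/2}/|\im z|$. Put $z_0=E_0+ir/2$. On the disc
$|z-z_0|\le r$, the function $G_2$ is holomorphic and bounded by $2/r$. On the disc
$|z-z_0|\le r/4$, the Combes--Thomas estimate \cite{AW} bounds $G_1+G_2$, and
hence $G_2$, by $Ce^{-c_1y}$. Hadamard's three circles theorem gives
$|G_2|\le Ce^{-c_2y}$ on the disc $|z-z_0|\le3r/4$. Here $c_1,c_2>0$ are
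deterministic. So there is $c_3>0$ such that, for all $0<\eta<r/4$ and all large
$y$,
\[
 \|(H-z)^{-1}(y,0)\|\le C\eta^{-1}e^{-c_3y},\qquad z=E_0+i\eta .
\]
The $W$ columns of $(H-z)^{-1}(\cdot,0)$ solve the recursion at the sites $n\ge1$.
Their initial data $\Psi_1$ are linearly independent, because $(H-z)^{-1}(0,0)$ has
positive definite imaginary part and is therefore invertible. By the min--max
principle, the $(W+1)$-st singular value of $\Phi_{1,y}(z)$ is $O(e^{-c_3y})$.
Hence $\lambda_{W+1}(E_0+i\eta)\le-c_3$. Letting $\eta\to0$ and using
Corollary~\ref{cor:cont}, we conclude that $\gamma(E_0)\ge c_3>0$. \qed

\subsection{Proof of Corollary~\ref{cor:XY}}
Chapman and Stolz \cite{CS} prove that, for the operator \eqref{eq:XY} with any
nonconstant bounded field, the transfer matrices generate a Zariski dense subgroup
of the real symplectic group at each real $E\ne0$. In particular $\gamma(E)>0$ for
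$E\ne0$.

At $E=0$, express $\psi(n)$ in the basis $(1,\pm1)/\sqrt2$, with coordinates
$u_n,u_n'$. The equation $H\psi=0$ splits into
\[
 (1+\alpha)u_{n+1}+(1-\alpha)u_{n-1}=h_nu_n,\qquad
 (1-\alpha)u'_{n+1}+(1+\alpha)u'_{n-1}=h_nu'_n .
\]
The first recursion has transfer matrices $K_n$, with exponents $\chi\ge\chi'$. The
second is the first one run backwards, so its exponents are $-\chi'$ and $-\chi$.
Since $\chi+\chi'=\log|(1-\alpha)/(1+\alpha)|<0$, we have $\chi'\le-|\chi|$, and thus
$\gamma(0)=|\chi|$. Theorem~\ref{thm:B}, applied to an interval containing
$[-\|H\|,\|H\|]$ almost surely, gives the first assertion. When $\chi\ne0$, it also
gives $\EE\,Q_+(x,y;\RR)\le Ce^{-c|x-y|}$.

The rest is the argument of \cite{HSS}. Let
$c_j=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^-$ be the Jordan--Wigner operators, and
put $\mathbf c_j=(c_j,c_j^*)^{\mathsf T}$. They evolve by
$\tau_t(\mathbf c_i)=\sum_le^{-2itH_+}(i,l)\,\mathbf c_l$. This identity is proved
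in \cite{HSS} for finite chains, and passes to the limit at each fixed $t$. As $Y$
commutes with $\mathbf c_l$ for $l<k$,
\[
 \sup_t\|[\tau_t(c_i),Y]\|\le C\|Y\|\sum_{l\ge k}Q_+(i,l;\RR),
\]
and the same bound holds for $c_i^*$. Now $\sigma_i^z=2c_i^*c_i-1$ and
$\sigma_j^-=\sigma_1^z\cdots\sigma_{j-1}^zc_j$. Moreover, $X$ is a linear
combination of $\sigma_j^-$, $\sigma_j^+$ and their two products, with coefficients
bounded by $\|X\|$. The Leibniz rule for commutators gives
\[
 \sup_t\|[\tau_t(X),Y]\|\le C\|X\|\|Y\|\sum_{i\le j}\sum_{l\ge k}Q_+(i,l;\RR).
\]
Taking expectations and summing the geometric series proves the
Lieb--Robinson bound. \qed

\end{document}
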